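\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,mathpartir,algorithm,algorithmic,hyperref}

\newcommand{\dist}[1]{\mathit{Dist}(#1)}
\newcommand{\supp}[1]{\mathit{Supp}(#1)}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\ty}{\mathit{row}}
\newcommand{\post}{\mathit{Post}}
\newcommand{\old}{\mathit{old}}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\ask}{\textsc{Ask}}
\newcommand{\cover}{\textsc{Cover}}
\newcommand{\spawn}{\textsc{Spawn}}

\title{Polynomial-Time Learning of Non-deterministic Probabilistic Systems and Their Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Polynomial-Time Learning of Probabilistic Systems}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that every finite non-deterministic Labeled Probabilistic Transition System (LPTS) can be learned exactly, up to simulation equivalence, in deterministic polynomial time from membership and equivalence queries on stochastic trees. This holds for strong and for probabilistic simulation, with arbitrary counterexamples. Given a size bound for a target with $n$ states and $m$ transitions, the learner makes at most $n+m$ conjectures and ends with a minimum equivalent LPTS. To our knowledge, no polynomial bound was known even without probabilities. We then apply the learner to assume-guarantee reasoning under weak probabilistic simulation. We prove that a finite weakest assumption over the interface alphabet always exists, and obtain a complete verification procedure whose number of iterations is linear in the size of that assumption.
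\end{abstract}

\section{Introduction}

Randomized protocols and systems with unreliable parts are commonly modeled as {\em Labeled Probabilistic Transition Systems} (LPTSes), also known as Segala's probabilistic automata, and are compared with their specifications by a simulation preorder $\preceq$~\cite{SL}. When a system has several components, one tries to avoid building their product by using the following assume-guarantee rule.
\begin{mathpar}
\inferrule*[right=(ASym)]{1: L_1 \parallel A \preceq P \\ 2: L_2 \preceq A}{L_1 \parallel L_2 \preceq P}
\end{mathpar}
The difficulty is to find the assumption $A$. For trace properties of non-probabilistic systems, the standard method~\cite{CGP} rests on two facts. There is a finite {\em weakest} assumption, which mentions only interface actions and does not depend on $L_2$. And Angluin's algorithm $L^*$~\cite{Ang87} learns it from membership and equivalence queries in time polynomial in its size.

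Komuravelli, P\u{a}s\u{a}reanu and Clarke~\cite{KPCcav} automated the rule for LPTSes without either fact. They showed that failures of strong simulation are witnessed by {\em stochastic trees}, and used these trees to refine a quotient of $L_2$. Their assumptions keep the whole alphabet of $L_2$ and may become as large as $L_2$. Among the directions they left open are smaller alphabets, which call for weak simulation, and practical algorithms based on learning. A companion paper~\cite{KPClics} studies learning from equivalence queries alone. It gives an impossibility result for unrestricted teachers. For restricted teachers it gives a terminating learner that uses constraint solving, with a bound of $2^n$ states on its conjectures. Membership queries are set aside there, because the learner would have to guess probabilities.

Our main result is that the guarantees of $L^*$ extend to the whole class of LPTSes (Theorem~\ref{thm:main} and Corollary~\ref{cor:unknown}). A membership query asks whether the target simulates a given stochastic tree. With such queries, every LPTS is learnable in time polynomial in its bit length and in the size of the largest counterexample. The teacher is unrestricted, and the result has the minimum number of states and of transitions. There is no conflict with~\cite{KPClics}, since we allow membership queries and our bounds depend on the bit length of the probabilities.

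Two obstacles have to be overcome. The first is that the transitions of a state are hidden among all the distributions they dominate. We recover them exactly by a greedy procedure that pushes probability mass upwards (Section~\ref{sec:cover}). The second is that in a non-deterministic system a path does not determine a state, so two queries along the same path may be answered by different states. We keep all positive answers in one growing tree, and show that this forces the answers to be consistent with a single choice of states (Section~\ref{sec:probe}). Section~\ref{sec:learn} combines the two ideas.

We then return to {\sc ASym} (Section~\ref{sec:ag}). For weak probabilistic simulation we construct a finite weakest assumption over the interface alphabet. Learning it gives a complete procedure whose assumptions are bounded by its size, whatever the size of $L_2$. They can be exponentially smaller than every quotient of $L_2$ that satisfies the premises.

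\vspace{0.1in}
\noindent{\bf Other Related Work.}
Chaki et al.~\cite{CCST} use tree queries to learn assumptions for non-probabilistic simulation. Their cost is measured in the size of a deterministic tree automaton, which can be exponentially larger than the transition system.\footnote{A system with $k+1$ states allows exactly the binary words whose $k$th letter, if present, is $1$. An automaton reading such paths from the leaf upwards needs $2^k$ states.} With queries on words, learning non-deterministic automata is cryptographically hard~\cite{AK}. Barlocco, Kupke and Rot~\cite{BKR} learn transition systems from modal tests, but their learner selects states of the target and is told their successors. Ours can only query the start state. Learning a formula from queries on structures~\cite{tCD} is the dual problem.

Earlier query algorithms for probabilistic models use a stronger teacher~\cite{Tzeng}, learn multiplicity automata~\cite{BBBKV}, or require that the action and the observed output determine the successor~\cite{TABEL}. Learning has also been used with rules for probabilistic reachability~\cite{FKP,FHKP}, without a guarantee of termination. The simulation rule of~\cite{KPCcav} was recently extended to parametric models~\cite{MQK}.

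Several of our ingredients are borrowed. Identifying states by the tests they pass comes from~\cite{Ang87}, and adding all parts of a counterexample as tests comes from~\cite{MP,BKR}. Pushing an example greedily to an extreme one is familiar from the learning of monotone formulas~\cite{Ang88}. Our weakest assumption has sets of pairs as its states, like the non-probabilistic quotient of Larsen and Xinxin~\cite{LX}.

\section{Preliminaries}
\label{sec:prelims}

\noindent{\bf Labeled Probabilistic Transition Systems.}
We write $\dist{S}$ for the probability distributions on a finite set $S$, $\supp{\mu}$ for the support of $\mu$, and $\delta_s$ for the distribution concentrated on $s$.

\begin{definition}[LPTS]
An LPTS $L$ consists of a finite set $S_L$ of states, a start state, a finite alphabet $\alpha_L$, and finitely many transitions $s \trans{a} \mu$, where $s\in S_L$, $a\in\alpha_L$ and $\mu\in\dist{S_L}$ has rational values.
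\end{definition}

A state may have several transitions on the same action. The {\em size} $\size{L}$ is the length of an explicit encoding of $L$, with numerators and denominators in binary. Thus $L$ has at most $\size{L}$ states and transitions together, and the product of all its denominators is at most $2^{\size{L}}$.

\vspace{0.1in}
\noindent{\bf Simulation.}
For a relation $R$, we write $\mu\sqsubseteq_R\nu$ if there is a {\em weight function}, that is, a distribution $w$ on pairs whose marginals are $\mu$ and $\nu$ and whose support lies in $R$. Weight functions $w_1$ for $\mu\sqsubseteq_R\nu$ and $w_2$ for $\nu\sqsubseteq_{R'}\pi$ can be {\em composed}: the function $(x,z)\mapsto\sum_{y\in\supp{\nu}} w_1(x,y)w_2(y,z)/\nu(y)$ is a weight function for $\mu$, $\pi$ and the composite relation. Also, $\sqsubseteq_R$ is preserved by taking the same convex combination on both sides.

We treat two preorders together. For {\em strong} simulation, a {\em mixture} of a set $Q$ of distributions is an element of $Q$. For {\em probabilistic} simulation, it is a convex combination of elements of $Q$. We write a mixture as $\sum_i\lambda_i\pi_i$ with all $\lambda_i>0$, where there is just one term in the strong case. An {\em $a$-move} of a state $t$ is a mixture of $\{\mu\mid t\trans{a}\mu\}$.

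\begin{definition}[Simulation \cite{SL}]
\label{def:sim}
A relation $R$ is a simulation if, whenever $sRt$ and $s\trans{a}\mu$, some $a$-move $\mu'$ of $t$ satisfies $\mu\sqsubseteq_R\mu'$. We write $s\preceq t$ if some simulation relates $s$ to $t$. LPTSes are compared by their start states, and are {\em equivalent} if each simulates the other.
\end{definition}

We write $\preceq_s$ for the strong version and $\preceq_c$ for the probabilistic one when the difference matters. Both are preorders~\cite{SL}. Both are decidable in polynomial time by a fixed point iteration in which each step is a flow problem~\cite{BEM} or a linear program. Since $\preceq$ is the largest simulation,
\begin{equation}
\label{eq:fix}
s\preceq t \quad\text{iff}\quad \text{for each } s\trans{a}\mu,\ \text{some $a$-move $\mu'$ of $t$ has } \mu\sqsubseteq_\preceq\mu'.
\end{equation}

\noindent{\bf Trees.}
A {\em (stochastic) tree} is an LPTS whose transition graph is a tree rooted at the start state. We identify a node with the subtree below it. The tree without transitions is $0$. The tree $a.\rho$ has a single root transition, on $a$, to the distribution $\rho$ over trees, and $a.e$ stands for $a.\delta_e$. The {\em sum} $e+e'$ has the root transitions of both $e$ and $e'$. By (\ref{eq:fix}), $e+e'\preceq t$ iff $e\preceq t$ and $e'\preceq t$.

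We allow equal subtrees to be stored once. Theorem~\ref{thm:main} holds whether sizes are measured with or without such sharing. For strong simulation, the existence of tree counterexamples is due to~\cite{KPCcav}. We use it in the following form.

\begin{lemma}
\label{lem:unfold}
Let $U$ be the unfolding of $L$ to depth $|S_L||S_{L'}|$. Then $U\preceq L$, and $U\preceq L'$ iff $L\preceq L'$. With sharing, $U$ has polynomial size.
\end{lemma}
\begin{proof}
Let $\preceq_0$ relate all pairs, and let $\preceq_{j+1}$ contain the pairs that satisfy the condition of Definition~\ref{def:sim} for $R={\preceq_j}$. This decreasing sequence reaches $\preceq$ within $|S_L||S_{L'}|$ steps. By induction, the depth-$j$ unfolding of $s$ is simulated by $s$, and is simulated by $t$ iff $s\preceq_j t$. One node for each state and depth suffices. \qed
\end{proof}

\noindent{\bf Learning.}
A teacher holds a fixed {\em target} LPTS $T$ with start state $t^0$. In a {\em membership query}, the learner presents a tree $C$ and is told whether $C\preceq T$. In an {\em equivalence query}, it presents an LPTS $H$, the {\em conjecture}. The teacher accepts $H$ if it is equivalent to $T$. Otherwise it returns any tree that is simulated by exactly one of $H$ and $T$. Such a {\em counterexample} exists by Lemma~\ref{lem:unfold}.

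Throughout, $T$ has $n$ states and $m$ transitions. We give the learner a number $N\ge\size{T}$ for now, and remove this help in Corollary~\ref{cor:unknown}.

\section{Recovering the Transitions of a State}
\label{sec:cover}

In this section we pretend that the learner can put membership queries to a fixed state $t$ of $T$. We show how it can then extract actual transitions of $t$, to the resolution offered by a finite set $E$ of trees, called {\em tests}.

The {\em type} of a state $s$ is $\tp_E(s)=\{e\in E\mid e\preceq s\}$. We drop the subscript when $E$ is clear. For $B\subseteq E$, let $[B]$ be the sum of the trees in $B$, so that $[B]\preceq s$ iff $B\subseteq\tp(s)$. A {\em profile} is a distribution over subsets of $E$, stored by listing its support. A distribution $\mu$ over states has the profile $\tp(\mu)$, its image under $\tp$.

For profiles we write $\nu\sqsubseteq\pi$ for $\nu\sqsubseteq_\subseteq\pi$. In that case the expected cardinality of a set under $\nu$ is at most that under $\pi$, and equality forces the weight function to be diagonal. So $\sqsubseteq$ is a partial order, and {\em the only weight function for $\pi\sqsubseteq\pi$ is the diagonal one}. Put
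\begin{align*}
Q(t,a)&=\{\tp(\mu)\mid t\trans{a}\mu\},\\
K(t,a)&=\{\nu\mid \nu\sqsubseteq\pi\text{ for some mixture $\pi$ of }Q(t,a)\}.
\end{align*}
For a rational profile $\nu$, let $a.\nu$ be the tree that moves on $a$ to $[B]$ with probability $\nu(B)$.

\begin{lemma}
\label{lem:K}
$a.\nu\preceq t$ iff $\nu\in K(t,a)$.
\end{lemma}
\begin{proof}
By (\ref{eq:fix}), $a.\nu\preceq t$ iff for some $a$-move $\mu$ of $t$ there is a weight function that pairs each $B$ only with states $s$ such that $B\subseteq\tp(s)$. Adding up the weights of states of equal type gives $\nu\sqsubseteq\tp(\mu)$. Conversely, the weight of a type can be divided among its states in proportion to $\mu$. Finally, $\tp$ commutes with mixtures. \qed
\end{proof}

Queries cannot reveal a transition that is dominated by the others, so we aim at the following ones.

\begin{definition}[Essential Profile]
A profile $\pi\in Q(t,a)$ is {\em essential} for $(t,a)$ if, whenever $\pi\sqsubseteq\sum_i\lambda_i\pi_i$ for a mixture of $Q(t,a)$, every $\pi_i$ equals $\pi$.
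\end{definition}

Algorithm~\ref{algo:cover} finds essential profiles that account for a given $\nu$. It accesses $K(t,a)$ only through membership tests, which are queries by Lemma~\ref{lem:K}.

\begin{algorithm}
\footnotesize
\caption{\cover$(t,a,\nu)$: finds essential profiles above $\nu$}
\label{algo:cover}
\begin{algorithmic}[1]
\STATE {\bf if} $\nu\notin K(t,a)$ {\bf then return} $\emptyset$
\FOR{each $e\in E$}
  \FOR{each $B\in\supp{\nu}$ with $e\notin B$}
    \STATE find the largest $y\in[0,\nu(B)]$ with $\nu+y(\delta_{B\cup\{e\}}-\delta_B)\in K(t,a)$
    \STATE $\nu\leftarrow\nu+y(\delta_{B\cup\{e\}}-\delta_B)$
  \ENDFOR
\ENDFOR
\STATE {\bf if} the preorder is $\preceq_s$ {\bf then return} $\{\nu\}$
\STATE write $\nu$ as a convex combination of vertices of the polytope of those profiles in $K(t,a)$ whose support lies in $\supp{\nu}\cup\{\emptyset\}$
\RETURN the vertices that have positive coefficients
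\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:cover}
If its membership tests are answered correctly, \cover$(t,a,\nu)$ runs in time polynomial in $N$, $|E|$ and the size of $\nu$, and returns a set of essential profiles for $(t,a)$. If $\nu\in K(t,a)$, then $\nu\sqsubseteq\pi$ for some mixture $\pi$ of this set.
\end{lemma}

The proof is in the Appendix. Its main point is that, after the pass for a test $e$, every weight function witnessing $\nu\in K(t,a)$ pairs only sets that agree on $e$. So one pass per test suffices. Moreover, although a pass may split every set in the support, the surviving sets follow the types of the $n$ states of $T$. This keeps the support small.

For an illustration, let $T=a.(\frac12\, b.0+\frac12\, 0)$ and $E=\{b.0\}$. Starting from $\frac13\delta_{\{b.0\}}+\frac23\delta_\emptyset$, line 4 finds $y=\frac16$, and the algorithm returns the true probabilities.

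\section{Isolating States}
\label{sec:probe}

We now justify the pretense of the previous section. To query ``the state reached by $a$'' it is not enough to prefix each query with $a$. The target $a.b.0+a.c.0$ simulates both $a.b.0$ and $a.c.0$, although none of its states can do both $b$ and $c$. Our remedy is to keep every positive answer in all later queries. Once $a.b.0$ has been accepted, the question about $c$ becomes $a.(b.0+c.0)$ and is rejected.

With probabilities, one node of a query may also be spread over several states of $T$. We therefore give the node a very small mass and surround it by an essential profile, which fixes its type. Let $\varepsilon=2^{-N}$. This is at most every positive probability in $T$.

\begin{definition}[Probe]
A {\em probe} is a finite set of {\em handles}, ordered by age. Each handle $u$ carries a finite set $\beta(u)$ of trees. Each handle $v$ except the oldest one, $u_0$, has a {\em link} $(u,a,E,\pi,B)$. Here $u$ is an older handle, the {\em parent} of $v$, $a$ is an action, $\pi$ is a profile over the tests $E$, and $B\in\supp{\pi}$ satisfies $B\subseteq\beta(v)$.

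The tree $C_u$ is the sum of the trees in $\beta(u)$ and of one further tree for each child $v$ of $u$. If the link of $v$ is $(u,a,E,\pi,B)$, this tree is $a.\pi$ with an amount $\varepsilon$ of the probability of $[B]$ redirected to $C_v$.
\end{definition}

Initially the probe consists of $u_0$, with $\beta(u_0)=\emptyset$. It is changed by two operations.
\begin{itemize}
\item \ask$(u,d)$ adds the tree $d$ to $\beta(u)$ and makes the membership query $C_{u_0}\preceq T$. If the answer is negative, it removes $d$ again. It returns the answer.
\item \spawn$(u,a,\pi,B)$ creates a handle $v$ with $\beta(v)=B$ and link $(u,a,E,\pi,B)$, for the current tests $E$. It is allowed only when $B\in\supp{\pi}$ and $\pi$ has been returned by a call \cover$(u,a,\nu)$ with these tests.
\end{itemize}
Here \cover$(u,a,\nu)$ means Algorithm~\ref{algo:cover} with each test for $\nu'\in K(t,a)$ replaced by \ask$(u,a.\nu')$.

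\begin{definition}[Placement]
A {\em placement} of a probe is a map $g$ from its handles to the states of $T$ such that
\begin{enumerate}
\item $g(u_0)=t^0$,
\item $d\preceq g(u)$ for every handle $u$ and every $d\in\beta(u)$, and
\item if $v$ has the link $(u,a,E,\pi,B)$, then there is a transition $g(u)\trans{a}\mu$ with $\tp_E(\mu)=\pi$, $g(v)\in\supp{\mu}$ and $\tp_E(g(v))=B$.
\end{enumerate}
\end{definition}

The learner never computes a placement. The next lemma lets us reason as if one had been fixed from the start.

\begin{lemma}[Isolation]
\label{lem:probe}
At every moment, the probe has a placement. Moreover, for every placement $g$, each call \ask$(u,d)$ made so far has returned a positive answer iff $d\preceq g(u)$.
\end{lemma}
\begin{proof}
We first note that a placement $g$ of any probe satisfies $C_u\preceq g(u)$ for all $u$, and hence $C_{u_0}\preceq T$. We go from the youngest handle to the oldest. Condition 2 deals with the trees in $\beta(u)$. For a child $v$ of $u$, take $\mu$ from condition 3. Pair each state $s\in\supp{\mu}$ with $[\tp_E(s)]$, except for an amount $\varepsilon\le\mu(g(v))$ of the state $g(v)$, which is paired with $C_v$. This is the weight function required by (\ref{eq:fix}).

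Now we prove the second claim. The probe only grows, so $g$ restricts to a placement of every earlier probe. If \ask$(u,d)$ was answered positively, then $d\in\beta(u)$, and so $d\preceq g(u)$. Conversely, if $d\preceq g(u)$, then $g$ restricts to a placement of the probe submitted by that call, and the answer was positive. Together with Lemmas~\ref{lem:K} and~\ref{lem:cover}, this gives the following.
\begin{quote}
$(*)$ If $v$ has the link $(u,a,E,\pi,B)$, and $g$ is a placement of the probe as it stood just before $v$ was created, then $\pi$ is essential for $(g(u),a)$ with respect to $E$.
\end{quote}

We prove the first claim by induction on the number of operations. It holds initially, and a negative answer changes nothing. When $v$ is created, take a placement $g$ of the old probe. By $(*)$, $\pi=\tp_E(\mu)$ for some transition $g(u)\trans{a}\mu$. Extend $g$ by choosing a state $g(v)\in\supp{\mu}$ of type $B$. In particular $\pi(B)\ge\varepsilon$, so the new tree $C_u$ is well defined.

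It remains to consider a positive answer, which tells us that $C_{u_0}\preceq t^0$. We build a fresh placement from the oldest handle to the youngest. We maintain condition 3 and $C_u\preceq g(u)$, which implies condition 2. Start with $g(u_0)=t^0$, and let $v$ be the next handle, with link $(u,a,E,\pi,B)$. The part of $g$ built so far is a placement of the probe just before $v$ was created. So $\pi$ is essential for $(g(u),a)$, by $(*)$.

Since $C_u\preceq g(u)$, the transition of $C_u$ that leads to $C_v$ is matched by an $a$-move $\sum_i\lambda_i\mu_i$ of $g(u)$, through some weight function $w$. Choose $g(v)$ with $w(C_v,g(v))>0$. Then $C_v\preceq g(v)$. Because $B\subseteq\beta(v)$, we may replace $C_v$ by $B$, and states by their types, to obtain a weight function for
\[
\pi\sqsubseteq\textstyle\sum_i\lambda_i\,\tp_E(\mu_i)
\]
that is positive on the pair $(B,\tp_E(g(v)))$. As $\pi$ is essential, $\tp_E(\mu_i)=\pi$ for all $i$. The weight function is therefore diagonal, and $\tp_E(g(v))=B$. Finally, $g(v)$ lies in the support of some $\mu_i$, which gives condition 3. \qed
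\end{proof}

\section{Learning an LPTS}
\label{sec:learn}

The learner is given in Algorithm~\ref{algo:learn}. It works in rounds. The tests $E$ are all the subtrees of the counterexamples received so far. In each round it records a set $\ty(u)\subseteq E$ for every handle $u$, and a set $F(u,a)$ of profiles for every handle and action. The sets $F(u,a)$ are empty until something is added to them.

For a test $e$ with a root transition $e\trans{a}\rho$, let $\hat\rho$ be the profile that gives probability $\rho(e')$ to $\{e'\}$. By (\ref{eq:fix}) and Lemma~\ref{lem:K}, for every state $t$ of $T$,
\begin{equation}
\label{eq:test}
e\preceq t\quad\text{iff}\quad \hat\rho\in K(t,a)\text{ for every root transition }e\trans{a}\rho .
\end{equation}
The {\em obligations} of a handle $u$ are
\begin{enumerate}
\item the pairs $(a,\hat\rho)$ for the root transitions $e\trans{a}\rho$ of the tests $e\in\ty(u)$, and
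\item the pairs $(a,\pi)$ with $\pi\in F_\old(u,a)$, the set found in the previous round.
\end{enumerate}
The conjecture $H$ has the handles as its states and starts in $u_0$. It has a transition $u\trans{a}\pi$ for each $\pi\in F(u,a)$, where a set $B$ is read as the handle whose row is $B$.

\begin{algorithm}
\footnotesize
\caption{Learning $T$, given $N\ge\size{T}$}
\label{algo:learn}
\begin{algorithmic}[1]
\STATE $E\leftarrow\emptyset$; start with the initial probe
\LOOP
  \STATE $F_\old\leftarrow F$; empty all the sets $F(u,a)$
  \STATE $\ty(u)\leftarrow\{e\in E\mid \ask(u,e)\}$ for every handle $u$
  \FOR{each handle $u$, including those created in this round}
    \FOR{each obligation $(a,\nu)$ of $u$ and each $\pi\in\cover(u,a,\nu)$}
      \STATE add $\pi$ to $F(u,a)$
      \FOR{each $B\in\supp{\pi}$ that is not the row of any handle}
        \STATE $v\leftarrow\spawn(u,a,\pi,B)$; $\ty(v)\leftarrow B$
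      \ENDFOR
    \ENDFOR
  \ENDFOR
  \STATE submit the conjecture $H$
  \STATE {\bf if} $H$ is accepted {\bf then return} the reachable part of $H$
  \STATE add the counterexample and all its subtrees to $E$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\noindent{\bf Analysis.}
Consider any moment of the run and fix a placement $g$ of the current probe. By Lemma~\ref{lem:probe}, the run so far has received correct answers about the states $g(u)$. Hence, in each round, $\ty(u)=\tp(g(u))$, and $F(u,a)$ consists of essential profiles for $(g(u),a)$.

Different handles have different rows. This is true when a handle is created, and remains true when tests are added. So $g$ is injective and there are at most $n$ handles. Each round therefore ends, and $H$ is well defined. Since $F(u,a)\subseteq Q(g(u),a)$, the conjecture has at most $m$ transitions.

\begin{lemma}[Agreement]
\label{lem:agree}
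For every handle $u$ and every $e\in E$, the state $u$ of $H$ simulates $e$ iff $e\in\ty(u)$. In particular, $e\preceq H$ iff $e\preceq T$.
\end{lemma}
\begin{proof}
We use induction on the height of $e$. The successors of $e$ are tests of smaller height. So, by (\ref{eq:fix}) and the induction hypothesis, $e\preceq u$ iff for every $e\trans{a}\rho$ there is a mixture $\pi$ of $F(u,a)$ with $\hat\rho\sqsubseteq\pi$.

If this holds, then each $\hat\rho$ lies in $K(g(u),a)$, so $e\preceq g(u)$ by (\ref{eq:test}), and $e\in\ty(u)$. Conversely, let $e\in\ty(u)$. Then each $(a,\hat\rho)$ is an obligation, and $\hat\rho\in K(g(u),a)$ by (\ref{eq:test}). Lemma~\ref{lem:cover} provides the mixture. The last claim follows from $g(u_0)=t^0$. \qed
\end{proof}

\begin{lemma}[Progress]
\label{lem:progress}
The total number of states and transitions increases strictly from each conjecture to the next.
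\end{lemma}
\begin{proof}
Let $E_\old\subseteq E$ be the tests of two consecutive rounds. Let $r$ map $B$ to $B\cap E_\old$, and extend it to profiles by taking images. It commutes with mixtures, preserves $\sqsubseteq$, and sends the new profile of a transition to its old profile.

Let $\pi\in F_\old(u,a)$. Then $a.\pi\preceq g(u)$, and $(a,\pi)$ is an obligation. By Lemmas~\ref{lem:K} and~\ref{lem:cover}, $\pi\sqsubseteq\sum_i\lambda_i\pi_i$ for a mixture of $F(u,a)$. Applying $r$ gives $\pi\sqsubseteq\sum_i\lambda_i r(\pi_i)$. Since $\pi$ was essential with respect to $E_\old$, we get $r(\pi_i)=\pi$. Thus $F_\old(u,a)\subseteq r(F(u,a))$, and the number of transitions of $u$ on $a$ does not decrease. Handles are never removed.

Suppose that the total does not increase. Then no handle was created, and $r$ is a bijection from each $F(u,a)$ to $F_\old(u,a)$. Also, $r$ sends the new row of each handle to its old row. So $\pi'\in F(u,a)$ and $r(\pi')$ describe the same distribution over handles, and the two conjectures are identical. But the old one disagrees with $T$ on the last counterexample, while the new one agrees with $T$ on it by Lemma~\ref{lem:agree}. This is a contradiction. \qed
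\end{proof}

\begin{theorem}[Correctness and Complexity]
\label{thm:main}
Let $\preceq$ be strong or probabilistic simulation, let $T$ have $n$ states and $m$ transitions, and let $N\ge\size{T}$. Algorithm~\ref{algo:learn} has the following properties for every teacher.
\begin{enumerate}
\item It has a conjecture accepted after at most $n+m$ equivalence queries. Every conjecture has at most $n$ states and $m$ transitions.
\item At every moment, the time it has used is bounded by a fixed polynomial in $N$ and in the size $\ell$ of the largest counterexample received so far.
\item Its result has the fewest states, and the fewest transitions, among all LPTSes equivalent to $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first conjecture has one state, so the first claim follows from Lemma~\ref{lem:progress} and the bounds above.

For the second claim, the counterexamples have at most $(n+m)\ell$ nodes and transitions in all. So $|E|$ and the number of obligations are polynomial. Each obligation is either read off a counterexample or is the profile of a transition of $T$, and hence has polynomial size. By Lemma~\ref{lem:cover}, the algorithm makes polynomially many calls \ask$(u,d)$, each with a tree $d$ of polynomial size. These trees are built from tests alone and contain no part of the probe. A membership query is made up of some of these trees and of at most $n-1$ links, so it has polynomial size too.

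The third claim is proved in the Appendix. \qed
\end{proof}

\begin{corollary}
\label{cor:unknown}
Without being given $N$, a deterministic learner can find a minimum LPTS equivalent to $T$ with $O(\size{T})$ equivalence queries, in time polynomial in $\size{T}$ and $\ell$.
\end{corollary}
\begin{proof}
Run Algorithm~\ref{algo:learn} afresh for $N=1,2,4,\dots$. Abandon a run if it exceeds the time bound of Theorem~\ref{thm:main} or reaches an instruction that cannot be carried out. Also abandon it before it makes more than $N$ conjectures, or a conjecture with more than $N$ states, more than $N$ transitions, or a denominator above $2^N$. No run with $N\ge\size{T}$ is abandoned, so some conjecture $H$ is accepted within the stated bounds.

To minimize $H$, run the algorithm once more with $H$ as the target. The learner can answer these queries itself in polynomial time, using Lemma~\ref{lem:unfold}. \qed
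\end{proof}

\noindent{\bf Systems without Probabilities.}
Suppose the preorder is $\preceq_s$ and that $T$ and the counterexamples use only distributions of the form $\delta_s$. We may then take $\varepsilon=1$, and line 4 of Algorithm~\ref{algo:cover} needs to try only $y=1$. All queries are ordinary trees and $N$ is not used. So non-deterministic labeled transition systems are learnable up to simulation equivalence in polynomial time, with the tree queries of~\cite{CCST}.

\section{Assume-Guarantee Reasoning with Weakest Assumptions}
\label{sec:ag}

\noindent{\bf Weak Simulation and Interfaces.}
We now allow a silent action $\tau$ in addition to the alphabet. The states of $L_1\parallel L_2$ are pairs. On an action that belongs to both alphabets, the components move together, to the product $\mu_1\otimes\mu_2$ of their distributions. On any other action, including $\tau$, one component moves and the other stays.

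For a state $p$ of the specification $P$, let $\post(p,a)$ be the set of targets of {\em weak combined transitions}~\cite{SL}. These are the distributions of final states produced by randomized schedulers that start in $p$, stop with probability $1$, and stop only on runs labeled by $\tau^*a\tau^*$ (by $\tau^*$ if $a=\tau$). {\em Weak probabilistic simulation} $\preceq_w$ is obtained from Definition~\ref{def:sim} by taking $\post(p,a)$ as the $a$-moves of $p$.

We use one result of Hermanns and Turrini~\cite{HT}: $\post(p,a)$ is the projection of the solution set of a system of rational linear inequalities that can be computed in polynomial time. Hence it is a rational polytope, possibly empty, and $\preceq_w$ is decidable in polynomial time.

The goal is to check $L_1\parallel L_2\preceq_w P$, after the actions outside $\alpha_P$ have been renamed to $\tau$. The {\em interface} is $\Gamma=\alpha_{L_2}\cap(\alpha_{L_1}\cup\alpha_P)$. Renaming the other actions of $L_2$ to $\tau$ beforehand does not change the system being checked, so we assume $\alpha_{L_2}=\Gamma$. Call an LPTS $C$ with alphabet $\Gamma$ {\em safe} if $L_1\parallel C\preceq_w P$ after the renaming. We want to know whether $L_2$ is safe. In $\preceq_c$, we treat $\tau$ as an ordinary action.

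\begin{definition}[Weakest Assumption]
A {\em weakest assumption} is a finite LPTS $W$ with alphabet $\Gamma$, together with a set $I$ of its states, such that an LPTS $C$ with alphabet $\Gamma$ is safe iff $C\preceq_c X$ for some $X\in I$.
\end{definition}

A set $I$ is needed even without probabilities. If $L_1=a.0$, $\Gamma=\{b,c\}$ and $P=a.b.0+a.c.0+b.a.0+c.a.0$, then $b.0$ and $c.0$ are safe, but their sum is not.

\begin{theorem}
\label{thm:weakest}
For all $L_1$, $P$ and $\Gamma$, there is a weakest assumption with at most $2^{|S_{L_1}||S_P|}$ states.
\end{theorem}

The proof is in the Appendix. A state of $W$ is a set of pairs $(s,p)$, each of which demands that $s$ together with the environment be simulated by $p$. The successor distributions that meet all these demands form a polytope, and its vertices are the transitions of $W$.

By transitivity of $\preceq_c$, the theorem implies that $L_2$ is safe whenever $A$ is safe (premise 1) and $L_2\preceq_c A$ (premise 2). This is the form of {\sc ASym} that we use. Failures of premise 1 have small witnesses (proof in the Appendix).

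\begin{lemma}
\label{lem:unsafe}
If $A$ is not safe, then its unfolding to depth $|S_{L_1}||S_A||S_P|$ is not safe.
\end{lemma}

\noindent{\bf Learning the Assumption.}
Let $(W,I)$ be any weakest assumption. Our target $T$ is $W$ with a new start state $t^0$ and transitions $t^0\trans{\star}\delta_X$ for $X\in I$, where $\star$ is a new action. We learn $T$ with respect to $\preceq_c$, without ever constructing it.

A tree is simulated by $T$ iff all its root transitions are on $\star$ and all the subtrees they lead to are free of $\star$ and safe. Indeed, $t^0$ can mix its transitions in any proportion. So membership queries can be answered in polynomial time from $L_1$ and $P$ alone.

Each conjecture $H$ has the same shape as $T$. By the analysis in Section~\ref{sec:learn}, the transitions of $u_0$ have the form $u_0\trans{\star}\delta_v$, and no other handle has a transition on $\star$. If $u_0$ has a transition, then its row contains a tree that begins with $\star$. No state of $W$ simulates that tree, so no transition of $H$ returns to $u_0$. The parts of $H$ reachable from the successors of $u_0$ are the {\em candidates}. Algorithm~\ref{algo:ag} checks them against the premises.

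\begin{algorithm}
\footnotesize
\caption{Checking whether $L_2$ is safe}
\label{algo:ag}
\begin{algorithmic}[1]
\FOR{each conjecture of Algorithm~\ref{algo:learn}, with candidates $A_1,\dots,A_k$}
  \IF{some $A_i$ is not safe}
    \STATE give the learner $\star.C$, where $C$ is an unsafe unfolding of $A_i$
  \ELSIF{$L_2\preceq_c A_i$ for some $i$}
    \RETURN ``safe'', with the assumption $A_i$
  \ELSE
    \STATE obtain trees $C_i$ with $C_i\preceq_c L_2$ and $C_i\not\preceq_c A_i$; let $C=C_1+\dots+C_k$
    \STATE {\bf if} $C$ is safe {\bf then} give the learner $\star.C$ {\bf else return} ``not safe'', with $C$
  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Correctness and Termination]
\label{thm:ag}
Let $T$ be obtained from any weakest assumption $(W,I)$, let it have $n$ states and $m$ transitions, and let $N\ge\size{T}$. Algorithm~\ref{algo:ag} decides whether $L_2$ is safe within $n+m$ iterations. It returns either an assumption that satisfies both premises and has no more states and transitions than $W$, or an unsafe tree simulated by $L_2$.

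It accesses $L_2$ only to check premise 2. Apart from these checks, its running time is polynomial in $N$, $\size{L_1}$, $\size{P}$ and the size of the trees that the checks return.
\end{theorem}
\begin{proof}
Safety is inherited downwards along $\preceq_c$. So the answer in line 5 is correct. In line 8 we have $C\preceq_c L_2$ (with $C=0$ if $k=0$), so the answer ``not safe'' is correct too.

The tree given to the learner in line 3 is simulated by the conjecture but not by $T$. The tree given in line 8 is simulated by $T$. It is not simulated by the conjecture, since no $A_i$ simulates $C$. Both are thus valid counterexamples, and Theorem~\ref{thm:main} bounds the number of iterations.

A placement maps the handles other than $u_0$ injectively into $W$, which bounds the states and transitions of the candidates. Their size is polynomial in $N$, and hence the trees in line 3 have polynomial size by Lemma~\ref{lem:unsafe}. The time bound now follows from Theorem~\ref{thm:main} and the polynomial cost of checking $\preceq_w$. \qed
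\end{proof}

If $N$ is unknown, we double it as in Corollary~\ref{cor:unknown}, and also abandon any run whose conjecture has the wrong shape. The answers remain correct, since they are checked directly. The time bound then holds with $N=\size{T}$, there are $O(\size{T})$ iterations, and the assumption has at most $\size{T}$ states and at most $\size{T}$ transitions.

\vspace{0.1in}
\noindent{\bf Comparison with Quotients.}
Let $\Gamma=\alpha_P$ consist of actions $b_j,c_j$ for $1\le j\le 2k$, and let $L_1$ be a single state with a loop on each. The specification $P$ moves on $c_j$ to a state $p_j$, and $p_j$ moves to a final state on every $b_i$ with $i\ne j$. Then $P$ with $\tau$-loops added is a weakest assumption, and it has $2k+2$ states.

Let $L_2$ have a state for every $k$-element set $x\subseteq\{1,\dots,2k\}$. This state is reached from the start on each $c_j$ with $j\notin x$, and moves to a final state on each $b_i$ with $i\in x$. Then $L_2$ is safe. A quotient that merges two such sets $x\neq y$ can perform $c_jb_j$ for $j\in y\setminus x$, which $P$ cannot. So every safe quotient has at least $\binom{2k}{k}$ states, whereas Algorithm~\ref{algo:ag} returns an assumption with at most $2k+2$.

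\vspace{0.1in}
\noindent{\bf Strong Simulation.}
Convex combinations are necessary for Theorem~\ref{thm:weakest}, as the following lemma shows (proof in the Appendix).

\begin{lemma}
\label{lem:noweakest}
There are $L_1$ and $P$ for which no finite $W$ and $I$ have the property that, for all $C$, $L_1\parallel C\preceq_s P$ iff $C\preceq_s X$ for some $X\in I$.
\end{lemma}

In the original setting of~\cite{KPCcav} we can instead take $L_2$ as the target, following~\cite{KPClics}. A failure of premise 2 directly gives a counterexample for the learner. A failure of premise 1 gives an unfolding $C$ of the conjecture with $L_1\parallel C\not\preceq_s P$, as in Lemma~\ref{lem:unsafe}. If $C\preceq_s L_2$, the error is real, and otherwise $C$ is a counterexample for the learner. The bounds of Theorem~\ref{thm:main} then hold for any $T$ equivalent to $L_2$.

\section{Conclusion and Future Work}

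We have shown that non-deterministic probabilistic systems are exactly learnable in polynomial time, up to strong or probabilistic simulation equivalence. Together with the existence of weakest assumptions, this gives assume-guarantee reasoning for LPTSes the two guarantees on which the non-probabilistic method is built, and it does so over the interface alphabet.

The results are theoretical. We have not implemented the algorithms or optimized the polynomials, and the probabilistic case uses the ellipsoid method. As in the classical setting, the weakest assumption can be large, and the assumption found need not be the smallest one that satisfies the premises. Also, our learner treats $\tau$ as an ordinary action of its target. We leave open whether an LPTS can be learned up to {\em weak} simulation equivalence in time polynomial in its own size.

\newpage
\appendix

\section{Proof of Lemma \ref{lem:cover}}

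We use two standard facts from~\cite{GLS}.
\begin{description}
\item[(G1)] The bit length needed for the vertices of a rational polytope, and that needed for the individual inequalities defining it, are polynomially bounded in each other and in the dimension (Section 6.2).
\item[(G2)] Let a full-dimensional polytope in $\mathbb{R}^d$ be given by a membership oracle, a rational interior point, and a bound $\varphi$ on the bit length of each defining inequality. Then a given rational point of the polytope can be written as a convex combination of at most $d+1$ vertices, deterministically, in time polynomial in $d$, $\varphi$ and the sizes of the two points. (Sections 4.3, 6.3 and 6.4 turn membership into separation, and Theorem 6.5.11 gives the decomposition.)
\end{description}
Write $Q=Q(t,a)$ and $K=K(t,a)$. The set $K$ is topologically closed and downward closed under $\sqsubseteq$. The case $\nu\notin K$ is trivial, so let the input $\nu_0$ lie in $K$. During lines 2--7 the current profile $\nu$ stays in $K$ and only increases.

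\paragraph{One pass suffices.}
We claim the following, at any time after the pass for $e$. If $w$ is a weight function for $\nu\sqsubseteq\pi$, where $\pi$ is a mixture of $Q$, and $w(B,B')>0$, then $e\in B'$ implies $e\in B$.

Suppose $e\in B'\setminus B$. Let $\nu'$ be the profile at the end of the pass for $e$. Since then, mass has only been moved to supersets. Composing these moves with $w$ gives a weight function for $\nu'\sqsubseteq\pi$ that is positive on $(B_0,B')$ for some $B_0\subseteq B$. We have $e\notin B_0$. The pass adds mass only to sets containing $e$, so $B_0$ was treated during the pass.

Let $\nu''$ be the profile just after $B_0$ was treated. The rest of the pass does not touch the mass of $B_0$. Composing again, we obtain a weight function $w''$ for $\nu''\sqsubseteq\pi$ with $w''(B_0,B')>0$. Since $B_0\cup\{e\}\subseteq B'$, a further amount $w''(B_0,B')$ could have been moved from $B_0$ to $B_0\cup\{e\}$ without leaving $K$. This contradicts the choice of $y$ and proves the claim.

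\paragraph{The support stays small.}
Suppose the passes for the tests in $E'$ are complete, and let $B\in\supp{\nu}$. Then $B=A\cup(B\cap E')$ for some $A\in\supp{\nu_0}$. By the claim, $B\cap E'=\tp(s)\cap E'$ for some state $s$ of $T$. So the support has at most $n|\supp{\nu_0}|$ sets after each pass, and at most twice as many during a pass. Line 4 is executed at most $n|E||\supp{\nu_0}|$ times.

\paragraph{The numbers stay small.}
For a family $Z$ of subsets of $E$, let $K_Z$ be the set of profiles in $K$ with support in $Z$. For $\preceq_c$, it is the projection of a polytope whose variables are the profile, the coefficients of a mixture of transitions of $t$, and a weight function between $Z$ and the states of $T$. The system defining this polytope has size polynomial in $N$ and $|Z|$. For $\preceq_s$, $K_Z$ is a union of such projections, one for each transition.

Every vertex of a projection is the projection of a vertex. So by (G1), each projection is defined by integer inequalities with coefficients of absolute value at most $2^\varphi$. Here $\varphi$ is a fixed polynomial in $N$ and $|Z|$, which does not depend on $\nu$.

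In line 4, take $Z=\supp{\nu}\cup\{B\cup\{e\}\}$ and $d=\delta_{B\cup\{e\}}-\delta_B$. The feasible values form an interval $[0,y]$. Its right end satisfies $c\cdot(\nu+yd)=c_0$ for one of the inequalities $c\cdot x\le c_0$ with $c\cdot d\ne0$. If $\Delta$ is a common denominator of $\nu$, then $y$ is a multiple of $1/(\Delta q)$, where $q=|c\cdot d|\le 2^{\varphi+1}$.

Thus $y$ has denominator at most $M=2^{\varphi+1}\Delta$. Bisection to within $1/(2M^2)$, followed by rounding with continued fractions, finds it exactly with $O(\log M)$ membership tests. The step adds at most $\varphi+1$ bits to $\Delta$. As there are polynomially many steps, lines 2--7 take polynomial time.

\paragraph{The result is essential.}
Let $\nu^*$ be the profile after line 7. By the claim, every weight function for $\nu^*\sqsubseteq\pi$, with $\pi$ a mixture of $Q$, is diagonal. So $\nu^*$ equals every mixture of $Q$ above it, and it is a maximal element of $K$. For $\preceq_s$ this says that $\nu^*$ is essential, and we are done.

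For $\preceq_c$, let $Z=\supp{\nu^*}\cup\{\emptyset\}$, and use the probabilities of the non-empty sets in $Z$ as coordinates. Mass can always be moved down to $\emptyset$, so $K_Z$ contains the box between the origin and $\nu^*$. Hence $K_Z$ is full-dimensional and the center of this box is an interior point. (If $Z=\{\emptyset\}$, then $K_Z$ is a single point and there is nothing to compute.) By (G2), line 9 finds in polynomial time a decomposition $\nu^*=\sum_j\theta_j\kappa_j$ into vertices of $K_Z$, with all $\theta_j>0$.

Suppose $\kappa_j\sqsubseteq\pi=\sum_i\lambda_i\pi_i$ for a mixture of $Q$. At least one such mixture exists, because $\kappa_j\in K$. Replacing $\kappa_j$ by $\pi$ in the decomposition gives an element of the convex set $K$ that lies above $\nu^*$. By maximality it equals $\nu^*$, and so $\pi=\kappa_j$. Then every $\pi_i$ has its support in $Z$ and belongs to $K_Z$. Since $\kappa_j$ is a vertex, every $\pi_i$ equals $\kappa_j$. So $\kappa_j$ belongs to $Q$ and is essential. Finally, $\nu_0\sqsubseteq\nu^*=\sum_j\theta_j\kappa_j$. \qed

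\section{Proof of Minimality in Theorem \ref{thm:main}}

Let $H$ be the result and let $T'$ be any LPTS equivalent to it. We take types with respect to the final set $E$. By Lemma~\ref{lem:agree}, the type of a state $u$ of $H$ is $\ty(u)$. So different states of $H$ have different types, and the transitions of $u$ on $a$ have the pairwise different profiles in $F(u,a)$. These profiles are essential for $(g(u),a)$.

Suppose that $u$ is equivalent to a state $t'$ of $T'$, and let $u\trans{a}\pi$. There is an $a$-move $\sum_i\lambda_i\mu_i$ of $t'$ with $\pi\sqsubseteq_\preceq\sum_i\lambda_i\mu_i$. For each $i$ there is an $a$-move $\sum_j\lambda_{ij}\pi_{ij}$ of $u$ with $\mu_i\sqsubseteq_\preceq\sum_j\lambda_{ij}\pi_{ij}$. Simulation implies inclusion of types, so
\[
\tp(\pi)\sqsubseteq\textstyle\sum_{i,j}\lambda_i\lambda_{ij}\,\tp(\pi_{ij}).
\]
As $\tp(\pi)$ is essential, every $\pi_{ij}$ has the same profile as $\pi$, and hence equals $\pi$. Thus $\mu_i\sqsubseteq_\preceq\pi$ for all $i$.

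For a state $x$, let $h(x)$ be the number of states of $H$ and $T'$ that $x$ simulates, and extend $h$ to distributions by taking expectations. If $x\preceq x'$, then $h(x)\le h(x')$, with equality only if $x$ and $x'$ are equivalent. We have
\[
h(\pi)\le\textstyle\sum_i\lambda_ih(\mu_i)\qquad\text{and}\qquad h(\mu_i)\le h(\pi)\ \text{ for all } i .
\]
So $h(\mu_1)=h(\pi)$, and the weight function for $\mu_1\sqsubseteq_\preceq\pi$ pairs only equivalent states. It follows that $\tp(\mu_1)=\tp(\pi)$, and that every state in $\supp{\pi}$ is equivalent to a state of $T'$.

The start states are equivalent and all states of $H$ are reachable. By induction, every state $u$ of $H$ is equivalent to some state $f(u)$ of $T'$. The map $f$ preserves types, so it is injective. For each transition of $u$, the state $f(u)$ has a transition with the same action and profile, and so it has at least as many transitions as $u$. Hence $T'$ has at least as many states and transitions as $H$. \qed

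\section{Proof of Theorem \ref{thm:weakest}}

Let $\bar a=a$ if $a\in\alpha_P$, and $\bar a=\tau$ otherwise. Call a transition $s\trans{a}\mu$ of $L_1$ {\em local} if $a\notin\Gamma$. This includes $a=\tau$. For $a\in\Gamma\cup\{\tau\}$, the {\em $a$-partners} of $s$ are the distributions $\mu$ with $s\trans{a}\mu$ if $a\in\alpha_{L_1}$. Otherwise the only $a$-partner is $\delta_s$. After renaming, a state $(s,c)$ of $L_1\parallel C$ has two kinds of transitions:
\begin{enumerate}
\item $(s,c)\trans{\bar a}\mu\otimes\delta_c$, for each local transition $s\trans{a}\mu$, and
\item $(s,c)\trans{\bar a}\mu\otimes\nu$, for each $c\trans{a}\nu$ and each $a$-partner $\mu$ of $s$.
\end{enumerate}

Call $X\subseteq S_{L_1}\times S_P$ {\em closed} if, for every $(s,p)\in X$ and every local $s\trans{a}\mu$, there is $\pi\in\post(p,\bar a)$ with $\mu\sqsubseteq_X\pi$. The states of $W$ are the closed sets, and $I$ consists of those that contain the pair of start states. The empty set is closed, and the start state of $W$ plays no role.

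Let $J$ relate $(s,Y)$ to $p$ when $Y$ is closed and $(s,p)\in Y$. For a closed $X$ and $a\in\Gamma\cup\{\tau\}$, let $M(X,a)$ be the set of real distributions $\nu$ over closed sets with the following property:
\begin{quote}
for every $(s,p)\in X$ and every $a$-partner $\mu$ of $s$, there is $\pi\in\post(p,\bar a)$ with $\mu\otimes\nu\sqsubseteq_J\pi$.
\end{quote}
For fixed $s$, $p$ and $\mu$, this condition is linear in $\nu$, $\pi$ and the weight function. So $M(X,a)$ is a finite intersection of projections of rational polytopes, and is itself a rational polytope. Give $W$ a transition $X\trans{a}\nu$ for each of its vertices $\nu$. The $a$-moves of $X$ for $\preceq_c$ are then exactly the elements of $M(X,a)$.

Suppose $C$ is safe. For a state $c$ of $C$, put $X_c=\{(s,p)\mid (s,c)\preceq_w p\}$. Matching the transitions of the first kind shows that $X_c$ is closed. Let $c\trans{a}\nu$, and let $\nu'$ be the image of $\nu$ under $c'\mapsto X_{c'}$. If $(s,p)\in X_c$ and $\mu$ is an $a$-partner of $s$, then $\mu\otimes\nu\sqsubseteq_{\preceq_w}\pi$ for some $\pi\in\post(p,\bar a)$. Replacing each $c'$ by $X_{c'}$ in the weight function gives $\mu\otimes\nu'\sqsubseteq_J\pi$. Thus $\nu'\in M(X_c,a)$, and the pairs $(c,X_c)$ form a probabilistic simulation. For the start state $c$ we have $X_c\in I$, because $C$ is safe.

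Conversely, suppose $C\preceq_c X_0$ with $X_0\in I$. Let $R$ relate $(s,c)$ to $p$ if there is a closed $X$ with $c\preceq_c X$ and $(s,p)\in X$. It relates the start states, and we check that it is a weak probabilistic simulation. A transition of the first kind is matched because $X$ is closed, using the same $X$ for all the successor pairs. For a transition of the second kind, there is $\nu'\in M(X,a)$ with $\nu\sqsubseteq_{\preceq_c}\nu'$. Hence there is $\pi\in\post(p,\bar a)$ with $\mu\otimes\nu'\sqsubseteq_J\pi$. The weight function for $\nu$ and $\nu'$ gives one for $\mu\otimes\nu$ and $\mu\otimes\nu'$ that keeps the first component fixed. Composing it with the one for $\mu\otimes\nu'\sqsubseteq_J\pi$ gives $\mu\otimes\nu\sqsubseteq_R\pi$. So $C$ is safe. \qed

\section{Proof of Lemma \ref{lem:unsafe}}

Define the approximations $\preceq_j$ of $\preceq_w$ between $L_1\parallel A$ and $P$ as in Lemma~\ref{lem:unfold}. They reach $\preceq_w$ within $k=|S_{L_1}||S_A||S_P|$ steps. Let $U_i(q)$ be the depth-$i$ unfolding of a state $q$ of $A$. We show by induction on $j$ that, for $i\ge j$, $(s,U_i(q))\preceq_w p$ implies $(s,q)\preceq_j p$.

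The case $j=0$ is trivial. For $j>0$, each transition of $(s,q)$ has a copy at $(s,U_i(q))$, in which the second components are unfoldings of depth $i$ or $i-1$. The state $p$ matches this copy. By the induction hypothesis, the same weight function matches the original transition with respect to $\preceq_{j-1}$. Taking $i=j=k$ shows that $A$ is safe if its depth-$k$ unfolding is. \qed

\section{Proof of Lemma \ref{lem:noweakest}}

All systems have the alphabet $\{a,b,c\}$. For rational $x\in[0,1]$, let
\begin{align*}
L_1&=a.\big(\tfrac12\,b.0+\tfrac12\,c.0\big),\\
P&=a.\big(\tfrac12\,(b.0+c.0)+\tfrac12\,0\big),\\
C_x&=a.\big(x\,b.0+(1-x)\,c.0\big),
\end{align*}
where the weighted sums denote distributions. After $a$, the system $L_1\parallel C_x$ can do one more step with probability $\frac{x}{2}+\frac{1-x}{2}=\frac12$. So $L_1\parallel C_x\preceq_s P$.

Suppose that $W$ and $I$ exist. Then $C_x\preceq_s X$ for some $X\in I$. Hence $X$ has a transition on $a$ that gives some probability $y\ge x$ to states enabling $b$, and some probability $z\ge 1-x$ to states enabling $c$. Since $X\preceq_s X$, we also have $L_1\parallel X\preceq_s P$. After the corresponding transition, $L_1\parallel X$ can continue with probability at least $(y+z)/2$, and $P$ allows at most $\frac12$. So $y=x$. Different values of $x$ therefore need different transitions, and $W$ is not finite. \qed

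\end{document}
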